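\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ri}{\mathrm i}
\newcommand{\mc}{\mathcal}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\newtheorem*{theorem2}{Theorem}

\begin{document}

\title{Density of phases and the minimum of the Tits form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov, Haiden, Katzarkov and Kontsevich proved that a connected quiver has
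Bridgeland stability conditions with phases dense in an arc exactly when it is
neither Dynkin nor Euclidean. We give a short proof of their theorem. For a
wild acyclic quiver, a central charge is written down from a point where the
Tits form attains its minimum on the standard simplex. Density then follows
from a dimension count and one expansion of the Euler form, and it holds on an
open set of stability conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The work of Bridgeland and Smith \cite{BS} relates phases of stable objects to
directions of geodesics on flat surfaces. Such directions are typically dense,
and this led Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} to ask which
triangulated categories carry a stability condition $\sigma$ whose set of phases
$P_\sigma\subset S^1$ is somewhere dense. Their paper has two independent parts,
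one on entropy and one on this question. We are concerned with the main theorem
of the second part, which settles the question for quivers
\cite[Table (1); Lemma 3.13, Corollary 3.15, Proposition 3.32, Remark 3.33]{DHKK}.
We prove it in the following form (Propositions \ref{tame}, \ref{wild} and
\ref{cycles}).

\begin{theorem2}
Let $Q$ be a finite connected quiver, and let $\mc T$ be the bounded derived
category of its finite-dimensional complex representations. The sets $P_\sigma$,
for $\sigma\in\Stab(\mc T)$, behave as follows.
\begin{center}\upshape
\begin{tabular}{|l|l|}
\hline
$Q$ Dynkin & finite, for every $\sigma$\\ \hline
$Q$ Euclidean & finite or with exactly two limit points $\pm p$, for every $\sigma$\\ \hline
other acyclic $Q$ & dense in an arc, for a non-empty open set of $\sigma$\\ \hline
$Q$ not acyclic & equal to $S^1$, for a family of $\sigma$\\ \hline
\end{tabular}
\end{center}
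\end{theorem2}

As in \cite{DHKK}, a Euclidean quiver is an acyclic quiver whose underlying
graph is an extended Dynkin diagram, and an arc has positive length.

The difficulty lies in the third row. In \cite{DHKK} it is first proved for the
Kronecker quivers, by means of theorems of Kac, King and Ringel. It is then
transferred to categories containing a so-called Kronecker pair, by completing
and mutating exceptional collections and extending stability conditions from a
subcategory. Finally, a Kronecker pair is found in every wild acyclic quiver
through a case analysis of the underlying graph. Later applications, such as
\cite{DK} and \cite{WZ}, quote this result, and we know of no other proof in the
literature. Further information on the set of phases is obtained in
\cite{Eng,Wang}.

Our argument omits all three steps. Let $\scal{\,,}$ be the Euler form, let $v$
minimize $q(x)=\scal{x,x}$ on the simplex $\{x_i\geq0,\ \sum x_i=1\}$, and put
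\begin{equation}\label{charge}
Z_0(x)=\scal{x,v}+\ri\sum_i x_i .
\end{equation}
We show that every rational point near $v$, in the smallest face containing $v$,
is the normalized dimension vector of a $Z_0$-stable representation. The only
input from representation theory is a dimension count (Lemma \ref{count}), and
the required inequality comes from the first and second derivative tests at $v$
(Lemma \ref{estimate}). The whole argument is in Subsection \ref{sec:wild}. The
existence of Kronecker pairs \cite[Proposition 3.34]{DHKK} is neither used nor
reproved.

Let us indicate what is borrowed. The dimension count is Schofield's
\cite[\S3]{Sch}. On the face in question, the real part of \eqref{charge} is, up
to an affine change, his canonical weight $\scal{x,v}-\scal{v,x}$
\cite[\S6]{Sch}. The work closest in method is Reineke's construction of expander
representations \cite[Lemma 5.3]{Rei}. He combines the same count with a similar
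expansion of the Euler form, and controls the quadratic term by
Perron--Frobenius theory and a spectral gap. His slope function changes with the
ray of dimension vectors, while density requires one function for many rays. The
new point here is the choice of $v$, which gives the quadratic term the right
sign for free and makes the estimate uniform near $v$. Optimizing the quadratic
form of a graph over a simplex is familiar from Motzkin--Straus \cite{MS}. For
the other rows we follow the outline of \cite{DHKK}. In the first two, Schur's
lemma replaces Kac's theorem (compare \cite[\S4]{Eng}). In the last, the central
charge is modified so that local finiteness is immediate.

\section{Density of phases}

\subsection{Preliminaries}

Let $Q$ be a finite connected quiver with vertex set $V$. We write $\mc A$ for
the category of its finite-dimensional complex representations, and
$\mc T=D^b(\mc A)$.

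\subsubsection{On the Euler form}\label{sec:euler}

For $x,y\in\RR^V$ put
\[
\scal{x,y}=\sum_{i\in V}x_iy_i-\sum_{i\to j}x_iy_j,\qquad
q(x)=\scal{x,x},\qquad |x|=\sum_{i\in V}x_i,
\]
where $\sum_{i\to j}$ runs over all arrows. Suppose that $Q$ is acyclic. We use
the following textbook facts (see \cite{CB} and \cite[Chapters III, VII]{ASS}).

The simple objects of $\mc A$ are the one-dimensional representations $s_i$,
$i\in V$, and the dimension vector identifies $K_0(\mc T)$ with $\ZZ^V$. The
category $\mc A$ is hereditary, so each object of $\mc T$ is the direct sum of
its shifted cohomology objects. Moreover
\begin{equation}\label{euler}
q(\udim X)=\dim\End(X)-\dim\Ext^1(X,X)\qquad(X\in\mc A).
\end{equation}

If $Q$ is Dynkin, then $q$ is positive definite. If $Q$ is Euclidean, then $q$ is
positive semidefinite with radical $\RR\delta$, for a primitive
$\delta\in\ZZ^V$. Otherwise $q$ takes a negative value, and $Q$ is called
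\emph{wild}. In that case $q$ is negative at some vector with non-negative
coordinates, since replacing the coordinates by their absolute values does not
increase $q$.

\subsubsection{On stability conditions}\label{sec:stab}

We denote by $\Stab(\mc T)$ the space of locally finite stability conditions
$\sigma=(\mc P,Z)$ in the sense of \cite{Bri}, and put
\[
P_\sigma=\{\exp(\ri\pi t)\mid \mc P(t)\neq0\}=-P_\sigma .
\]
Each $\mc P(t)$ is abelian of finite length, and its simple objects are the
stable objects of phase $t$. Thus semistable and stable objects give the same
set $P_\sigma$.

Let $\HH=\{r\exp(\ri\phi)\mid r>0,\ 0<\phi\leq\pi\}$. The category $\mc A$ has
finite length, so any choice of values $Z(S)\in\HH$ on the isomorphism classes of
simple objects defines a stability condition $\sigma_Z$ with heart $\mc A$
\cite[Propositions 2.4 and 5.3]{Bri}. A non-zero $X\in\mc A$ is stable if
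$\arg Z(Y)<\arg Z(X)$ for all $0\neq Y\subsetneq X$, and semistable if the weak
inequalities hold.

If $|Z(X)|\geq c>0$ for all non-zero $X\in\mc A$, then $\sigma_Z$ is locally
finite. Indeed, on $\mc P((t-\frac13,t+\frac13))$ the additive function
$\operatorname{Re}(\exp(-\ri\pi t)Z)$ is at least $c/2$ on every non-zero object,
and this bounds the length of chains of strict subobjects.

In particular this applies when $Q$ is acyclic and $\operatorname{Im}Z(s_i)>0$
for all $i$. These $\sigma_Z$ form an open subset of $\Stab(\mc T)$, on which $Z$
varies continuously. Indeed, they are cut out by the open conditions
$s_i\in\mc P((0,1))$, because nested hearts of bounded t-structures coincide. We
extend such $Z$ linearly to $\RR^V$.

\subsection{Dynkin and Euclidean quivers}

\begin{prop}\label{tame}
Let $\sigma\in\Stab(\mc T)$. If $Q$ is Dynkin, then $P_\sigma$ is finite. If $Q$
is Euclidean, then $P_\sigma$ is finite or has exactly two limit points, which
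are opposite.
\end{prop}

\begin{proof}
By Schur's lemma a stable object has endomorphism algebra $\CC$. It is therefore
a shift of some $X\in\mc A$, and $q(\udim X)\leq1$ by \eqref{euler}. Hence, for
any acyclic quiver,
\begin{equation}\label{inclusion}
P_\sigma\subset\bigl\{\pm Z(d)/|Z(d)|\ :\ d\in\NN^V,\ q(d)\leq1,\ Z(d)\neq0\bigr\}.
\end{equation}
In the Dynkin case there are finitely many such $d$.

In the Euclidean case $q$ descends to a positive definite form on the lattice
$\ZZ^V/\ZZ\delta$, so these $d$ lie in finitely many cosets $\alpha+\ZZ\delta$.
If $Z(\delta)=0$, then $P_\sigma$ is finite. Otherwise, as $m\to\pm\infty$, the
direction of $Z(\alpha)+mZ(\delta)$ tends to $\pm p$, where
$p=Z(\delta)/|Z(\delta)|$. So $\pm p$ are the only possible limit points. An
infinite $P_\sigma$ has one of them by compactness, and then both by symmetry.
\end{proof}

\subsection{Wild quivers}\label{sec:wild}

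In this subsection $Q$ is acyclic and wild.

\begin{lemma}[Schofield]\label{count}
For every $d\in\NN^V$ there is a representation $X$ of dimension vector $d$ such
that $\scal{\udim Y,\udim X/Y}\geq0$ for all $Y\subset X$.
\end{lemma}

\begin{proof}
Let $R=\bigoplus_{i\to j}\Hom(\CC^{d_i},\CC^{d_j})$, and let $d=a+b$ with
$a,b\in\NN^V$. The variety $G=\prod_i\Gr(a_i,\CC^{d_i})$ has dimension
$\sum_i a_ib_i$. The representations preserving a given point of $G$ form a
linear subspace of $R$ of codimension $\sum_{i\to j}a_ib_j$. So the pairs
$Y\subset X$ with $X\in R$ and $\udim Y=a$ form a vector bundle over $G$ of total
dimension $\dim R+\scal{a,b}$. If $\scal{a,b}<0$, its image in $R$ lies in a
proper closed subvariety. Choose $X$ outside these finitely many subvarieties.
\end{proof}

Let $v$ be a point where $q$ attains its minimum on the simplex
$\{x\in\RR_{\geq0}^V: |x|=1\}$. Since $Q$ is wild, $q(v)<0$. Put
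\[
I=\{i\in V: v_i>0\},\qquad F=\{x\in\RR^I_{\geq0}: |x|=1\},\qquad
\theta(x)=\scal{x,v},
\]
where $\RR^I$ is regarded as a coordinate subspace of $\RR^V$. If $w$ is the
difference of two points of $F$, then $v+tw\in F$ for all small $t$ of either
sign. Hence $q(v+tw)$ has a local minimum at $t=0$, which gives
\begin{equation}\label{tests}
\scal{v,w}=-\scal{w,v},\qquad q(w)\geq0\qquad\qquad(w\in F-F).
\end{equation}

\begin{lemma}\label{estimate}
\emph{(a)} The function $\theta$ is not constant on $F$.

\emph{(b)} There are $\varepsilon>0$ and a convex open neighbourhood $U$ of $v$
in $F$ such that, whenever a segment $[x,y]\subset F$ meets $U$,
\[
\theta(x)-\theta(y)>\scal{x,y}+\varepsilon .
\]
\end{lemma}

\begin{proof}
(a) Since $q(v)<0$, the full subquiver on $I$ contains an arrow. It is acyclic,
so it has a vertex $i$ with an outgoing arrow and no incoming one. Let
$e_i\in F$ be the corresponding basis vector. Then \eqref{tests} with $w=e_i-v$
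gives
\[
2\bigl(\theta(e_i)-\theta(v)\bigr)=\scal{e_i,v}-\scal{v,e_i}=-\sum_{i\to j}v_j<0,
\]
the sum being over the arrows leaving $i$.

(b) Put $\varepsilon=-q(v)/3$. As $F-F$ is compact, we can choose $U$ so that,
for all $p\in U$ and $w\in F-F$,
\[
q(p)<-2\varepsilon,\qquad \scal{w,p-v}<\varepsilon,\qquad
-\scal{p-v,w}<\varepsilon .
\]
By \eqref{tests}, the last two inequalities say that both $\scal{w,p}$ and
$-\scal{p,w}$ are smaller than $\theta(w)+\varepsilon$.

Now suppose that $p=tx+(1-t)y\in U$ with $0\leq t\leq 1$, and let $w=x-y$. Then
$x=p+(1-t)w$ and $y=p-tw$. Using $q(w)\geq0$, we get
\[
\scal{x,y}=q(p)+(1-t)\scal{w,p}-t\scal{p,w}-t(1-t)q(w)<\theta(w)-\varepsilon .
\qedhere
\]
\end{proof}

\begin{prop}\label{wild}
Let $Z_0(x)=\theta(x)+\ri|x|$. For every $Z$ sufficiently close to $Z_0$, the set
$P_{\sigma_Z}$ is dense in an arc. In particular, this property holds on a
non-empty open subset of $\Stab(\mc T)$.
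\end{prop}

\begin{proof}
For $Z$ near $Z_0$ all $\operatorname{Im}Z(s_i)$ are positive, and the function
\[
\mu=\operatorname{Re}Z/\operatorname{Im}Z=\cot\arg Z
\]
is continuous on $F$. It tends to $\theta$ uniformly on $F$ as $Z\to Z_0$. By
Lemma \ref{estimate}(a) we may therefore assume that $\mu$ is not constant on
$F$, and that it differs there from $\theta$ by less than $\varepsilon/2$.

Write a rational point of $U$ as $d/|d|$ with $d\in\NN^I$, and take $X$ as in
Lemma \ref{count}. We claim that $X$ is stable. Given $0\neq Y\subsetneq X$, put
\[
a=\udim Y,\qquad b=\udim X/Y,\qquad x=a/|a|,\qquad y=b/|b| .
\]
Then $x,y\in F$, the segment $[x,y]$ contains $d/|d|$, and $\scal{x,y}\geq0$.
Lemma \ref{estimate}(b) gives $\theta(x)-\theta(y)>\varepsilon$, hence
$\mu(x)>\mu(y)$. This means that $\arg Z(Y)<\arg Z(X/Y)$, and so
$\arg Z(Y)<\arg Z(X)$, as claimed.

Thus $\exp(\ri\arg Z(p))\in P_{\sigma_Z}$ for every rational $p\in U$, and these
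points are dense in $U$. The continuous function $\arg Z$ is not constant on $U$:
otherwise $Z$ would map the span $\RR^I$ of $U$ into a real line, and $\mu$ would
be constant on $F$. Since $U$ is connected, $\exp(\ri\arg Z(U))$ is an arc, and
$P_{\sigma_Z}$ is dense in it. The last assertion follows from
\S\ref{sec:stab}.
\end{proof}

\subsection{Quivers with oriented cycles}

\begin{prop}\label{cycles}
If $Q$ has an oriented cycle, then there is a family of
$\sigma\in\Stab(\mc T)$, depending on infinitely many real parameters, with
$P_\sigma=S^1$.
\end{prop}

\begin{proof}
Choose an oriented cycle without repeated vertices, possibly a loop. For
$\lambda\in\CC^*$ let $S_\lambda$ have the space $\CC$ at each vertex of the
cycle, the map $\lambda$ on one fixed arrow of the cycle, the identity on its
other arrows, and zero everywhere else. These representations are simple. They
are pairwise non-isomorphic, since $\lambda$ is the composite around the cycle.

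Set $Z(S_\lambda)=\log\lambda+\ri$ for real $\lambda>0$, and $Z(S_{-1})=-1$. On
the remaining simple objects choose arbitrary values in $\RR+\ri$. For a non-zero
$X\in\mc A$, either $\operatorname{Im}Z(X)\geq1$ or $Z(X)$ is a negative integer.
So $\sigma_Z$ is locally finite by \S\ref{sec:stab}. Simple objects are stable,
and their phases fill $(0,1]$.
\end{proof}

This completes the proof of the theorem.

\subsection{Examples}

\subsubsection{Five subspaces}

Let $Q$ have vertices $0,\dots,5$ and one arrow $j\to0$ for each $j\geq1$. The
form $q$ is non-negative on every proper face of the simplex, so $v$ is an
interior critical point. This gives $v=\frac1{22}(7,3,3,3,3,3)$ and
$q(v)=-\frac1{44}$. The phases are therefore dense in an arc for all central
charges near
\[
Z_0(s_0)=\tfrac7{22}+\ri,\qquad Z_0(s_j)=-\tfrac2{11}+\ri\quad(1\leq j\leq5).
\]

\subsubsection{Kronecker quivers}

Let $Q$ consist of $l\geq3$ arrows $1\to2$, and let
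$\arg Z(s_1)>\arg Z(s_2)$. Here \cite[Corollary 3.20]{DHKK} says more, namely
that \eqref{inclusion} is an equality for $\sigma_Z$. This too follows from
Lemma \ref{count}. Let $0\neq d\in\NN^2$ satisfy $q(d)\leq1$, and take $X$ as in
that lemma. Suppose that a non-zero $Y\subset X$ has larger phase than $X$, and
put $a=\udim Y$ and $b=d-a$. Then the integer
\[
D=a_1d_2-a_2d_1=d_1b_2-d_2b_1
\]
is positive, so $a_1,b_2\geq1$, and
\[
d_1d_2\scal{a,b}=a_1b_2\,q(d)-D\,(a_1d_1+b_2d_2)\leq a_1b_2-a_1^2-b_2^2<0 .
\]
This contradicts the choice of $X$. Hence $X$ is semistable.

\section{Open questions}

The proof of Proposition \ref{wild} works near one distinguished point $v$. It
does not determine the largest arcs in which the phases are dense, and in
particular it leaves the following unanswered.

\begin{question}
Let $Q$ be acyclic, and let $X\in\mc A$ be $\sigma_Z$-stable with
$q(\udim X)<0$. Is $P_{\sigma_Z}$ dense in a neighbourhood of $Z(X)/|Z(X)|$?
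\end{question}

\end{document}
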